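\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.}}{\ $\square$\bigskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Generalized Robertson-Walker decompositions without geodesic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guti\'errez and Olea proved that a complete non-compact Lorentzian manifold with a non-parallel warped reference frame is globally a Generalized Robertson-Walker (GRW) space under any one of three pointwise Ricci conditions. We replace completeness by a necessary and sufficient condition which involves a single causal character and allows big bang singularities. We replace the Ricci conditions by asymptotic and averaged ones, with sharp ranges for the parameters. In particular, lightlike completeness and the averaged null energy condition suffice. For inextendible globally hyperbolic spacetimes no completeness is needed if the metric is analytic or comes from a barotropic fluid, but this fails for general smooth metrics, even under the strong and dominant energy conditions. Finally, in dimension at least three we list all GRW spaces, complete or not, with more than one decomposition.
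\end{abstract}

\section{Introduction}

A Generalized Robertson-Walker space $I\times_fL$, or GRW space, is the product of an open interval $I$ and a connected Riemannian manifold $(L,g_L)$ with the metric $-dt^2+f(t)^2g_L$ \cite{ARS}. A Lorentzian manifold $M$ of dimension $n$ with a warped reference frame $U$ (see Section \ref{sec:prel}) has this form locally, with $U=\partial_t$, but it need not have it globally. S\'anchez \cite{San98} obtained a global decomposition when $M$ is simply connected and $U$ is complete. Montiel \cite[Proposition 2]{Mon} described the global structure under timelike completeness. Caballero, Romero and Rubio \cite[Theorem 3.1]{CRR} assumed that $U$ is the direction of a gradient conformal field and that its flow maps a product $I\times L$ onto $M$. These results are surveyed in \cite{MM}.

The closest result to ours is that of Guti\'errez and Olea \cite[Theorem 3.2]{GO}. They assume that $M$ is geodesically complete and non-compact, $n\geq3$, and $U$ is not parallel. They conclude that $M$ is a GRW space if $\Ric(U)\le0$, or $\Ric\ge0$ on $U^\perp$, or $\Ric\geq0$ on lightlike vectors. The completeness hypothesis excludes every model with a big bang.

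In Theorem \ref{main} we weaken both the completeness and the curvature hypotheses. It is enough that, for one causal character, the expansion of $U$ be unbounded along every incomplete geodesic. This holds in the Friedmann models, and in any manifold which is timelike, lightlike or spacelike complete. We also give the exact completeness condition. As for curvature, the Ricci inequalities are only needed along one observer, or asymptotically at infinity, or on average along the light rays emitted by one observer. Each of them admits a negative error term quadratic in the expansion, and the restrictions on the parameters are sharp. The averaged condition goes back to Tipler \cite{Tip}, and its failure in periodic flat or open Robertson-Walker models was shown by Burwig and Easson \cite{BE}. Here the fibre is arbitrary and its curvature can resonate with $f$, so we have to compare light rays emitted at different times.

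One would like to go further and assume only that $M$ is globally hyperbolic and inextendible. We prove that this is enough for analytic metrics and for barotropic perfect fluids (Theorem \ref{inext}). It is not enough in general: Example \ref{tree} is a counterexample which is locally a flat Robertson-Walker space and satisfies the strong and dominant energy conditions.

Finally, we turn to uniqueness. By \cite[Theorem 6.3]{GO}, a complete GRW space with non-constant warping function and a second decomposition is a de Sitter space. Theorem \ref{unique} gives the full list without any completeness assumption. It also shows that two decompositions of the same manifold always differ by an isometry.

\section{Preliminaries}\label{sec:prel}

Throughout, $(M,g)$ is a connected smooth Lorentzian manifold of dimension $n\ge2$, $m=n-1$, and $\Ric(v)$ means $\Ric(v,v)$. Following \cite{GO}, a \emph{warped reference frame} is a unit timelike vector field $U$ such that, for some function $H$,
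\[
\nabla_XU=H\,\bigl(X+g(X,U)U\bigr)\ \text{ for all }X,\qquad X(H)=0\ \text{ for }X\perp U .
\]
Thus $H=\operatorname{div}U/m$, the form $\omega=g(U,\cdot)$ is closed, and the integral curves of $U$ are geodesics. We time-orient $M$ by $U$. We write $\Phi$ for the flow of $U$, $I_p$ for the domain of the maximal integral curve $t\mapsto\Phi_t(p)$, and $L_p$ for the leaf of $U^\perp$ through $p$ with its induced metric. We put
\[
f_p(t)=\exp\int_0^tH(\Phi_s(p))\,ds,\qquad t\in I_p .
\]
We say that $U$ \emph{decomposes} $M$ if there is an isometry $I\times_fL\to M$ taking $\partial_t$ to $U$. The following local fact is standard, see \cite[Section 2]{GO}.

\begin{lemma}\label{local}
Let $O\subset L_p$ be a connected open set containing $p$, and let $J\ni0$ be an open interval contained in $I_q$ for all $q\in O$. Then $\Phi:J\times_{f_p}O\to M$ is a local isometry which takes $\partial_t$ to $U$ and slices into leaves, and $H\circ\Phi=\dot f_p/f_p$.
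\end{lemma}

\begin{proof}
The Lie derivatives are $\mathcal L_U\omega=0$ and $\mathcal L_Ug=2H(g+\omega\otimes\omega)$. By the first equation $\Phi_t(O)$ lies in a leaf, so $H$ is constant on it. Integrating the second gives the metric.
\end{proof}

If $J$ and $O$ are small, $\Phi$ is injective and we call its image a \emph{box} around $p$.

We recall some formulas for $I\times_fL$ \cite[Chapter 7]{ON}. A dot denotes $d/dt$, so $H=\dot f/f$. If $v\perp U$ is a unit vector and $v_0=fv$, which is a unit vector for $g_L$, then
\begin{equation}\label{ricci}
\begin{gathered}
\Ric(U)=-m(\dot H+H^2),\qquad \Ric(U,v)=0,\\
\Ric(v)=f^{-2}\Ric_L(v_0)+\dot H+mH^2 .
\end{gathered}
\end{equation}
If $c$ is a unit speed geodesic of $L$, then $(t,r)\mapsto(t,c(r))$ is a totally geodesic immersion of the surface with metric $-dt^2+f^2dr^2$. Along any geodesic $\gamma=(t,x)$ there is a constant $C$ with
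\begin{equation}\label{geod}
g_L(x',x')=C^2f^{-4},\qquad t'^2=C^2f^{-2}-g(\gamma',\gamma').
\end{equation}

Now we introduce the completeness condition. A geodesic $\gamma:[0,b)\to M$, $b<\infty$, is \emph{confined} if $H\circ\gamma$ is bounded and the elapsed time $\tau(s)=-\int_0^s\omega(\gamma')$ stays in a compact subset of $I_{\gamma(0)}$. We say that $M$ is \emph{relatively complete} for a causal character (timelike, lightlike or spacelike) if every confined geodesic of that character extends to $s=b$.

\begin{theorem}\label{cover}
For a warped reference frame $U$ the following are equivalent.
\begin{enumerate}
\item[(a)] $M$ is relatively complete for one causal character.
\item[(b)] $M$ is relatively complete for all three.
\item[(c)] There is a Lorentzian covering $I\times_fL\to M$, with $L$ complete, which takes $\partial_t$ to $U$.
\end{enumerate}
If they hold, then for every $p\in M$ the leaf $L_p$ is complete and $\Phi:I_p\times_{f_p}L_p\to M$ is a normal Lorentzian covering.
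\end{theorem}

\begin{proof}
Assume (c) and lift a confined geodesic to $(t(s),x(s))$. Since $t=t(0)+\tau$ and $I_{\gamma(0)}=I-t(0)$, the function $t$ stays in a compact subset of $I$. By (\ref{geod}), $t'$ and $g_L(x',x')$ are bounded. As $L$ is complete, the geodesic converges as $s\to b$, so it extends. This proves (b), and (b) implies (a).

Assume (a). Fix $p$ and write $I,f,L$ for $I_p,f_p,L_p$. Let $K\subset I$ be a compact interval with $0$ in its interior, and let $c:[0,\ell)\to L$ be a maximal unit speed geodesic of $L$ with $c(0)=p$. Let $r_*\leq\ell$ be the largest value such that $K\subset I_{c(r)}$ for all $r\in[0,r_*)$. The condition $K\subset I_q$ is open in $q$, so $r_*>0$. We claim that $r_*=\infty$.

Suppose not, and define $F(t,r)=\Phi_t(c(r))$ on $K\times[0,r_*)$. Lemma \ref{local} applies to a neighborhood of $K\times c([0,r_1])$ for every $r_1<r_*$. Hence $F$ is a totally geodesic isometric immersion for the metric $-dt^2+f^2dr^2$, with $F^*\omega=-dt$ and $H\circ F=\dot f/f$.

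Fix $t_0\in K$. At the point $(t_0,r_*)$ of the surface $I\times_f\R$ choose a vector $\alpha\,\partial_t+\partial_r$ of the causal character given in (a), with $\alpha>0$ if $t_0>\min K$ and $\alpha<0$ if $t_0=\min K$. A short geodesic $\sigma(s)=(t(s),r(s))$, $s\in[0,b]$, ending with this velocity has $r'>0$ and $\sigma([0,b))\subset K\times(0,r_*)$. The geodesic $\gamma=F\circ\sigma|_{[0,b)}$ of $M$ is confined, because $\dot f/f$ is bounded on $K$ and
\[
\tau(s)=t(s)-t(0)\in K-t(0)\subset I_{\gamma(0)} .
\]
So $\gamma$ converges to a point $q$. Take a box $\Phi((-\delta,\delta)\times O)$ around $q$. Its time coordinate has differential $-\omega$, so for $s$ near $b$ we have $\gamma(s)=\Phi_{t(s)-t_0}(x(s))$, where $x(s)\to q$ in $O$. Therefore
\[
F(t,r(s))=\Phi_{t-t_0}(x(s))\longrightarrow\Phi_{t-t_0}(q)\qquad(t\in K,\ |t-t_0|<\delta).
\]
Since $t_0$ is arbitrary, $\lim_{r\to r_*}F(t,r)$ exists for all $t\in K$ and is an integral curve of $U$. For $t_0=0$ we have $c(r(s))=x(s)$, so $O\subset L$ and $c$ converges in the topology of $L$. Thus $r_*<\ell$ and $K\subset I_{c(r_*)}$. By openness this contradicts the definition of $r_*$, and the claim is proved.

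By the Hopf-Rinow theorem, $L$ is complete and the geodesics $c$ cover it. Hence $I_p\subset I_q$ for all $q\in L$, and by symmetry $I_q=I_p$. By Lemma \ref{local}, $\Phi:I\times_fL\to M$ is a local isometry. Each $\Phi_t$ maps $L$ onto $L_{\Phi_t(p)}$, because the same facts at the point $\Phi_t(p)$ provide the inverse $\Phi_{-t}$. So the image of $\Phi$ is the smallest set containing $p$ which is a union of leaves and also a union of integral curves. These sets are open and they partition $M$, so $\Phi$ is onto.

Let $G=\{k\in I:\Phi_k(L)=L\}$. If $\Phi_t(x)=\Phi_s(y)$ with $x,y\in L$, then $t-s\in G$ and $y=\Phi_{t-s}(x)$. So $\Phi$ is an isometry if $G=\{0\}$. If $0\neq k\in G$, then $I-k=I_{\Phi_k(p)}=I$, so $I=\R$ and $G$ is a subgroup of $\R$. It acts freely on $\R\times L$ by
\[
\psi_k(t,x)=(t-k,\Phi_k(x)),
\]
and its orbits are the fibres of the local diffeomorphism $\Phi$. Hence $\Phi$ is a normal covering.
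\end{proof}

From now on we omit the causal character when we speak of relative completeness.

\begin{proposition}\label{three}
If $M$ is relatively complete and $U$ is not parallel, exactly one of the following holds.
\begin{enumerate}
\item[(I)] $U$ decomposes $M$, with complete fibre.
\item[(II)] $M$ is the quotient of $\R\times_fL$ by $(t,x)\mapsto(t-k,\varphi(x))$, where $L$ is complete, $\varphi$ is an isometry of $L$, and $f$ is non-constant and has period $k>0$. In this case $M$ is complete.
\item[(III)] $M$ is the quotient of $\R\times_f\R^m$ by $(t,x)\mapsto(t-k,\lambda Ax)$, where $k>0$, $A\in O(m)$, $0<\lambda\neq1$ and $f(t+k)=\lambda f(t)$. In this case $U$ has a closed integral curve, $H$ is bounded, and $M$ is incomplete for all three causal characters.
\end{enumerate}
In (II) and (III), $U$ is the projection of $\partial_t$.
\end{proposition}

\begin{proof}
We keep the notation of the previous proof. If $G=\{0\}$ we have (I), so let $G\ne\{0\}$. For $k\in G$ the map $\Phi_k$ is a homothety of $L$ of ratio $f(k)$. Also $\dot f/f$ has period $k$, so $f(t+k)=f(k)f(t)$.

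Suppose that $f(k)=1$ for all $k\in G$. Then $G$ consists of periods of $f$, and $f$ is not constant because $U$ is not parallel. So $G$ is cyclic and we have (II). Completeness follows from (\ref{geod}), since $f$ lies between two positive constants.

Otherwise some $\Phi_k$ is a contraction of $L$, and its iterates converge to its unique fixed point $x_0$. The norm of the curvature tensor of $L$ at $\Phi_k^j(x)$ is $f(k)^{-2j}$ times its norm at $x$, so $L$ is flat. Every loop is carried by some iterate into a small ball, so $L$ is simply connected. Thus $L=\R^m$. All the maps $\Phi_l$, $l\in G$, commute with $\Phi_k$ and therefore fix $x_0$. So $G$ is the group of periods of the integral curve through $x_0$, which is cyclic, and we have (III). The function $H$ is periodic. At one end $f$ decays exponentially, and by (\ref{geod}) geodesics of each causal character with $C\neq0$ reach that end with finite affine parameter.
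\end{proof}

We call the manifolds in (III) \emph{Hopf quotients}. One of them appears in \cite[Example 2.6]{GO}.

\section{Global GRW decompositions}

The curvature hypotheses serve to exclude case (II). We need two lemmas on periodic functions.

\begin{lemma}\label{sign}
Let $f>0$ be periodic and non-constant, and $H=\dot f/f$. For all real numbers $b\neq0$ and $C$, the function $b\dot H+CH^2$ takes both signs.
\end{lemma}

\begin{proof}
The function $f^{C/b}H$ is periodic and takes both signs, so its derivative takes both signs. That derivative is $b^{-1}f^{C/b}(b\dot H+CH^2)$.
\end{proof}

A complete non-compact Riemannian manifold $L$ of dimension $m$ has a ray $c:[0,\infty)\to L$, that is, a minimizing unit speed geodesic, starting at any given point. Put $q=\Ric_L(c')$. As in the theorems of Myers and Ambrose \cite{Amb}, we use the second variation formula in the form
\begin{equation}\label{index}
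\int_0^\infty q\,\xi^2\,dr\le(m-1)\int_0^\infty\xi'^2\,dr ,
\end{equation}
valid for piecewise smooth $\xi$ with compact support and $\xi(0)=0$.

\begin{lemma}\label{phase}
Let $q$ be a continuous function satisfying (\ref{index}), let $y>0$ be smooth, periodic and non-constant, and put $y_\alpha(r)=y(\alpha+r)$. If $\kappa<m-1$, there is $\alpha\in\R$ such that
\[
\inf_{R>0}\int_0^R\left(q\,y_\alpha^2+(m-1)y_\alpha y_\alpha''+\kappa\,y_\alpha'^2\right)dr=-\infty .
\]
\end{lemma}

\begin{proof}
Suppose that the infimum is finite for every $\alpha$. Let $\Theta$ be a period of $y$, and let $\langle\cdot\rangle$ denote the average over the $N$ values $\alpha=j\Theta/N$, $1\le j\le N$. Put $Y=\langle y_\alpha^2\rangle^{1/2}\geq\min y$ and $Z=\langle y_\alpha'^2\rangle$. Then
\[
YY'=\langle y_\alpha y_\alpha'\rangle,\qquad YY''+Y'^2=\langle y_\alpha y_\alpha''\rangle+Z .
\]
These averages are Riemann sums. As $N\to\infty$, uniformly in $r$, $YY'$ tends to the mean of $yy'$, which is zero, and $Z$ tends to the mean of $y'^2$, which is positive. So we can fix $N$ and $\delta>0$ with $(m-1-\kappa)Z-(m-1)Y'^2\ge\delta$ everywhere. The average $e$ of the $N$ integrands then satisfies
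\begin{align*}
e&=qY^2+(m-1)(YY''+Y'^2)-(m-1-\kappa)Z\\
&\le qY^2+(m-1)YY''-\delta .
\end{align*}

For $R\ge2$ let $\chi$ be equal to $r$ on $[0,1]$, to $(R-r)/(R-1)$ on $[1,R]$, and to zero afterwards. We have
\[
\bigl((\chi Y)'\bigr)^2=Y^2\chi'^2-\chi^2YY''+(\chi^2YY')' .
\]
Hence (\ref{index}) with $\xi=\chi Y$ gives
\[
\int_0^Re\chi^2\le(m-1)\int_0^RY^2\chi'^2-\delta\int_0^R\chi^2\le2(m-1)\max Y^2-\frac{\delta R}{3}.
\]
On the other hand, our assumption says that $E(r)=\int_1^re$ is bounded below by some constant $-C$ on $[1,\infty)$. Since $\chi^2$ decreases from $1$ to $0$ on $[1,R]$,
\[
\int_1^Re\chi^2=\int_1^RE\,(-\chi^2)'\ge-C .
\]
The integral $\int_0^1e\chi^2$ does not depend on $R$, so we get a contradiction as $R\to\infty$.
\end{proof}

A single value of $\alpha$ would not do. If $L$ has an end with metric $dr^2+y(r)^2g_{\mathbb S^{m-1}}$, then $q=-(m-1)y''/y$ along the radial geodesics, and the integrand with $\alpha=\kappa=0$ vanishes on that end.

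\begin{theorem}\label{main}
Let $M$ be a non-compact Lorentzian manifold of dimension $n\ge2$ with a non-parallel warped reference frame $U$. Suppose that one of the following conditions holds.
\begin{enumerate}
\item[(1)] For some $\kappa\in\R$, the function $\Ric(U)+\kappa H^2$ does not change sign along some maximal integral curve of $U$.
\item[(2)] There are $\kappa\in\R$ and $a\ne\frac1{n-1}$ such that, for every $\varepsilon>0$, outside some compact set all unit vectors $v\perp U$ satisfy
\[
\Ric(v)+a\Ric(U)+\kappa H^2\ge-\varepsilon .
\]
\item[(3)] There are $\kappa<n-2$ and a maximal integral curve of $U$ such that
\[
\inf_{b>0}\int_0^b\left(\Ric(\gamma')+\kappa H^2g(\gamma',U)^2\right)ds>-\infty
\]
for every complete future directed lightlike geodesic $\gamma$ which has $\gamma(0)$ on that curve and has no conjugate points on $[0,\infty)$.
\end{enumerate}
Then $M$ is relatively complete if and only if either $U$ decomposes $M$ with complete fibre or $M$ is a Hopf quotient.

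In particular, suppose that for one causal character $H$ is unbounded along every inextendible geodesic $\gamma:[0,b)\to M$ with $b<\infty$. Then $M$ is globally a GRW space with complete fibre and $U=\partial_t$.
\end{theorem}

\begin{proof}
In cases (I) and (III), $M$ is relatively complete by Theorem \ref{cover}. The hypothesis of the last paragraph implies relative completeness and is false in case (III). So by Proposition \ref{three} it suffices to exclude case (II). Assume that we are in that case. Then $M$ is a fibre bundle over a circle whose fibres are the slices. Hence $L$ is non-compact, and the slices are properly embedded in $M$.

(1) By (\ref{ricci}), $\Ric(U)+\kappa H^2=-m\dot H+(\kappa-m)H^2$. By Lemma \ref{sign} this takes both signs along every integral curve, a contradiction.

(2) By (\ref{ricci}), the left hand side in (2) is
\begin{equation}\label{Q}
f^{-2}\Ric_L(v_0)+(1-am)\dot H+(m-am+\kappa)H^2 .
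\end{equation}
Since $1-am\ne0$, Lemma \ref{sign} gives a time $t_0$ at which the last two terms add up to some $-2\varepsilon<0$. Applying the hypothesis on the slice $t=t_0$, we get $\Ric_L(v_0)\ge\varepsilon f(t_0)^2$ outside a compact subset of $L$. So along a ray we have $q\geq\varepsilon f(t_0)^2$ on some interval $[r_0,\infty)$. Take $\xi=\sin(\pi(r-r_0)/\ell)$ on $[r_0,r_0+\ell]$, and zero elsewhere, in (\ref{index}). It gives $\varepsilon f(t_0)^2\le(m-1)\pi^2/\ell^2$ for all $\ell>0$, a contradiction.

(3) The given integral curve is the projection of a line $\R\times\{x_0\}$. Let $c$ be a ray of $L$ starting at $x_0$. Introduce the conformal time $\eta=\int_0^tdt/f$, and regard $y=1/f$ as a function of $\eta\in\R$. It is periodic and non-constant, and
\[
g=y^{-2}(-d\eta^2+g_L),\qquad H=-y',\qquad \dot H=-yy'' .
\]
In the coordinates $(\eta,x)$, the curve $r\mapsto(\alpha+r,c(r))$ is a lightlike pregeodesic with affine parameter given by $ds=y_\alpha^{-2}dr$. It is achronal in $\R\times_fL$ because $c$ is minimizing, so it has no conjugate points. Since $M$ is complete, its projection $\gamma$ is one of the geodesics in (3). We have $\gamma'=y_\alpha(U+v)$ with $v\perp U$ a unit vector, and (\ref{ricci}) gives $\Ric(U+v)=y_\alpha^2q-(m-1)\dot H$. Hence
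\begin{equation}\label{anec}
\left(\Ric(\gamma')+\kappa H^2g(\gamma',U)^2\right)ds=\left(q\,y_\alpha^2+(m-1)y_\alpha y_\alpha''+\kappa\,y_\alpha'^2\right)dr .
\end{equation}
By Lemma \ref{phase}, condition (3) fails for some $\alpha$.
\end{proof}

The three hypotheses of \cite[Theorem 3.2]{GO} imply, respectively, (1), (2) with $a=0$, and (2) with $a=1$, always with $\kappa=0$. Taking $\kappa=0$ in (3) gives the following.

\begin{corollary}
Let $M$ be a non-compact Lorentzian manifold, $n\ge3$, with a non-parallel warped reference frame. Suppose that $M$ is timelike, lightlike or spacelike complete, and that every complete lightlike geodesic satisfies the averaged null energy condition
\[
\liminf_{s_0\to-\infty,\ s_1\to\infty}\int_{s_0}^{s_1}\Ric(\gamma')\,ds\ge0 .
\]
Then $M$ is globally a GRW space.
\end{corollary}

In the presence of a singularity the curvature plays no role, since $H$ is bounded in cases (II) and (III).

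\begin{corollary}
Let $U$ be a warped reference frame on $M$. Suppose that for some causal character there are incomplete geodesics, and that $H$ is unbounded along every inextendible $\gamma:[0,b)\to M$, $b<\infty$, of that character. Then $U$ decomposes $M$, with complete fibre.
\end{corollary}

The restrictions on $a$ and $\kappa$ in Theorem \ref{main} are sharp.

\begin{example}
\emph{Let $M=\mathbb S^1\times_f\R^{m}$ with $f$ non-constant. It is complete and non-compact. It has closed timelike curves, so it is not a GRW space for any frame. By (\ref{Q}),
\[
\Ric(v)+\tfrac1{n-1}\Ric(U)=(n-2)H^2\ge0 ,
\]
so $a=\frac1{n-1}$ cannot be allowed in (2). For $\kappa=n-2$ the right hand side of (\ref{anec}) is $(n-2)(y_\alpha y_\alpha')'\,dr$ along every lightlike geodesic, and its integral is bounded. So $\kappa\geq n-2$ cannot be allowed in (3). Taking $f$ constant shows that $U$ must be non-parallel.}
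\end{example}

We can also describe what happens without non-compactness.

\begin{corollary}
Let $M$ be compact and relatively complete, with a non-parallel warped reference frame. Then condition (1) fails. If (3) holds, or if the left hand side in (2) is non-negative everywhere for some $\kappa$ and some $a\ne\frac1{n-1}$, then $M$ is as in case (II) with $L$ compact and $\pi_1(L)$ finite.
\end{corollary}

\begin{proof}
The manifolds in (I) and (III) are non-compact, so we are in case (II). The argument for (1) did not use non-compactness. Under the present hypotheses the other two arguments apply to any ray in the universal covering of $L$. So that covering is compact.
\end{proof}

These exceptions do occur. If $L$ is compact with $\Ric_L>0$, $\varphi$ is any isometry and $f$ is $C^2$-close to $1$, then (\ref{Q}) is positive and $\Ric>0$ on lightlike vectors.

\section{Inextendible spacetimes and perfect fluids}

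We call $M$ \emph{inextendible} if it is not isometric to a proper open subset of a connected smooth Lorentzian manifold. A four dimensional spacetime is a perfect fluid with velocity $U$, energy $\rho$ and pressure $P$ if
\[
\Ric=(\rho+P)\,\omega\otimes\omega+\tfrac12(\rho-P)\,g .
\]
We call the fluid \emph{barotropic} if $P=\Pi(\rho)$ for a locally Lipschitz function $\Pi$ on an open interval.

\begin{theorem}\label{inext}
Let $M$ be globally hyperbolic and inextendible, with a warped reference frame $U$. Suppose that $g$ is real analytic, or that $M$ is a barotropic perfect fluid with velocity $U$. Then $M$ is relatively complete. If moreover $U$ is not parallel and one of the conditions (1)--(3) of Theorem \ref{main} holds, then $U$ decomposes $M$, with complete fibre.
\end{theorem}

\begin{proof}
On the universal covering $\tilde M$ there is a function $t$ with $dt=-\omega$. Put $I=t(\tilde M)$. We first show that $H=h\circ t$ for a single function $h$ on $I$. By Lemma \ref{local}, near each point $q$ we have $H=h_q\circ t$, with $h_q$ defined on an interval around $t(q)$.

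Let $g$ be analytic. Then $\Ric(U)$ is analytic along each integral curve of $U$, because these curves are geodesics. By the Riccati equation in (\ref{ricci}), each $h_q$ is analytic. Let $h$ be the maximal analytic continuation of one of them to an interval. The set of points near which $H=h\circ t$ is open and non-empty. If $q$ lies in its closure, then $h_q$ agrees with $h$ on an open interval, so by maximality $h_q$ is a restriction of $h$. The set is therefore closed, and it is all of $\tilde M$.

In the fluid case, (\ref{ricci}) shows that the leaves are three dimensional Einstein manifolds. By Schur's lemma and (\ref{ricci}), $\rho-P$ and $\rho+3P$ are constant on each leaf. So locally $(\rho,H)$ is a function of $t$. By the energy equation and (\ref{ricci}), it solves
\[
\dot\rho=-3H\bigl(\rho+\Pi(\rho)\bigr),\qquad\dot H=-H^2-\tfrac16\bigl(\rho+3\Pi(\rho)\bigr).
\]
The same argument now applies, with the maximal solution of this system in place of the analytic continuation.

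Choose $f>0$ on $I$ with $\dot f/f=h$. Take a smooth spacelike Cauchy hypersurface of $M$ \cite{BS}, and let $\Sigma$ be its preimage in $\tilde M$, which is a Cauchy hypersurface of $\tilde M$. Each maximal integral curve of $U$ meets $\Sigma$ exactly once, and this defines a submersion $\pi:\tilde M\to\Sigma$. The tensor $f(t)^{-2}(g+dt^2)$ has kernel $\R U$ and is invariant under the flow. So it equals $\pi^*g_0$ for a Riemannian metric $g_0$ on $\Sigma$. Since $t$ increases along the integral curves, the map
\[
(t,\pi):\tilde M\longrightarrow N=I\times_f(\Sigma,g_0)
\]
is an isometric embedding onto an open set.

Let $\Gamma$ be the deck group. Each $\psi\in\Gamma$ preserves $U$ and $\Sigma$, so $\pi\circ\psi=\psi\circ\pi$ and $t\circ\psi=t+k$ for a constant $k$. Then $I+k=I$ and $h(t+k)=h(t)$. Hence $f(t+k)=\lambda f(t)$ for a constant $\lambda$, and $\psi^*g_0=\lambda^{-2}g_0$. So $\psi$ extends to the isometry $(t,x)\mapsto(t+k,\psi(x))$ of $N$. This action of $\Gamma$ on $N$ is free and properly discontinuous, because the action on $\Sigma$ is. Thus $M$ is isometric to an open subset of the manifold $N/\Gamma$. Inextendibility gives $\tilde M=N$.

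In particular $N$ is globally hyperbolic. Let $c:[0,\ell)\to\Sigma$ be a unit speed $g_0$-geodesic with $\ell<\infty$, and take $t_-<t_0<t_+$ in $I$. If $r_0$ is close to $\ell$, the points $(t_0,c(r))$ with $r\geq r_0$ lie in the compact set $J^+(t_-,c(r_0))\cap J^-(t_+,c(r_0))$. So $c$ converges, and $g_0$ is complete. By Theorem \ref{cover}, $M$ is relatively complete.

Finally, $M$ has no closed timelike curves, so it is neither compact nor a Hopf quotient. Theorem \ref{main} gives the last assertion.
\end{proof}

For instance, an inextendible globally hyperbolic barotropic fluid with $\rho+P\ge0$, whose velocity is a non-parallel warped reference frame, is globally a Robertson-Walker space. Indeed, $\Ric(v)+\Ric(U)=\rho+P$, so (2) holds with $a=1$.

The next example shows that analyticity or the equation of state cannot be dropped. Locally de Sitter spacetimes which are not described by a single scale factor were studied in \cite{SW}. Our example has a global warped reference frame, and the obstruction is that its leaves split into components which evolve differently.

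\begin{example}\label{tree}
There is a smooth, simply connected, globally hyperbolic and inextendible perfect fluid spacetime with $|P|<\rho/3$, whose velocity is a non-parallel warped reference frame with flat leaves, and which is not a GRW space.
\end{example}

The inequality $|P|<\rho/3$ implies the strong and dominant energy conditions, and also conditions (1)--(3).
\medskip

\begin{proof}
\emph{The domain.} Let $\mathcal X$ be the space of functions $T:\R^3\to[1,2]$ with Lipschitz constant at most $1/2$. It is complete for the uniform distance. Take a dense sequence $z_j$ in $\R^3$, and let $O_j$ be the open ball of center $z_j$ and radius $1/j$. Let $\mathcal X_j$ be the set of $T\in\mathcal X$ for which some closed ball $B\subset O_j$ has $\max_BT>\max_{\partial B}T$. This set is open.

It is also dense. Given $T$ and a small $\delta>0$, put $T_1=(1-\delta)T+\frac32\delta$ and
\[
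T_2(x)=\max\left\{T_1(x),\ T_1(z_j)+\tfrac\delta2-\tfrac12|x-z_j|\right\}.
\]
Then $T_2\in\mathcal X$, $|T_2-T|\le\delta$, and $T_2$ has a strict local maximum at $z_j$.

By Baire's theorem we can fix $T\in\bigcap_j\mathcal X_j$. Let $B_j\subset O_j$ be the corresponding balls, let $x_j$ be a maximum point of $T$ in $B_j$, and put $s_j=\max_{\partial B_j}T$. Then $0<T(x_j)-s_j\le1/j$. Define
\[
M=\{(\eta,x)\in\R\times\R^3:\ 0<\eta<T(x)\}.
\]

\emph{The metric.} Fix a small $\varepsilon>0$ and choose distinct numbers $\eta_j\in(s_j,T(x_j))$. Choose inductively smooth functions $\phi_j$ with support in $(s_j,T(x_j))\setminus\{\eta_1,\dots,\eta_{j-1}\}$ such that
\[
\|\phi_j\|_{C^2}\le2^{-j}\varepsilon,\qquad|\phi_j'''(\eta_j)|\ge j+\sum_{i<j}|\phi_i'''(\eta_j)| .
\]
On $M$ put
\[
u(\eta,x)=\sum_j\phi_j(\eta)\mathbf 1_{B_j}(x),\qquad\Omega=\eta^2e^u,\qquad g=\Omega^2(-d\eta^2+|dx|^2).
\]
The $j$-th summand vanishes near the points of $M$ over $\partial B_j$, because $\eta<s_j$ at those points. Its support lies in $\{T(x)-\eta\le1/j\}$, so the sum is locally finite. Hence $u$ is smooth and is locally a function of $\eta$ alone. So $U=\Omega^{-1}\partial_\eta$ is a warped reference frame with flat leaves.

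Put $w=\ln\Omega$ and denote $\partial_\eta$ by a prime. By (\ref{ricci}), $M$ is a perfect fluid whose energy, pressure and scalar curvature are
\[
\rho=\frac{3w'^2}{\Omega^2},\qquad P=-\frac{2w''+w'^2}{\Omega^2},\qquad S=\frac{6(w''+w'^2)}{\Omega^2}.
\]
For $\eta\le1$ we have $u=0$, so $P=0<\rho$ and $S=12\eta^{-6}$. Elsewhere $1<\eta<2$ and $|u|,|u'|,|u''|\le\varepsilon$. Thus $|P|<\rho/3$ everywhere if $\varepsilon$ is small, and $H\neq0$. At the points $p_j=(\eta_j,x_j)$ we have $|u'''|\ge j$, so
\begin{equation}\label{blow}
g(\nabla S,\nabla S)(p_j)=-\Omega^{-2}S'^2(p_j)\longrightarrow-\infty .
\end{equation}
Every point of the graph of $T$ is the limit of a subsequence of the $p_j$.

The manifold $M$ is diffeomorphic to $\R^4$. Since $T$ is $\frac12$-Lipschitz, $T-\eta$ decreases along future directed causal curves, so every inextendible one runs from $\{\eta=0\}$ to the graph of $T$. Hence $\{\eta=1/2\}$ is a Cauchy hypersurface.

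\emph{Inextendibility.} Suppose that $M$ is a proper open subset of a connected Lorentzian manifold $M'$. Any two points of $M'$ are joined by a broken lightlike geodesic. So there is a lightlike geodesic $\gamma:[0,b]\to M'$ with $\gamma([0,b))\subset M$ and $\gamma(b)\notin M$. In our coordinates $\gamma|_{[0,b)}$ traces a straight segment with direction $e=\gamma'(0)$, which ends at a boundary point $z=\gamma(0)+\ell e$ of $M$ in $\R^4$. Since $S$ is bounded along $\gamma$, the point $z$ lies on the graph of $T$, and $e$ is future directed.

Take a subsequence with $p_j\to z$ in $\R^4$. For large $j$ the segment $p_j-\sigma e$, $0\le\sigma\le\ell$, lies in $M$. The geodesic $\gamma_j$ which starts at $p_j-\ell e$ with velocity $e$ reaches $p_j$ at the affine parameter
\[
b_j=\Omega(p_j-\ell e)^{-2}\int_0^\ell\Omega(p_j-\sigma e)^2\,d\sigma .
\]
As $\Omega$ is bounded, dominated convergence gives $b_j\to b$. The initial data of $\gamma_j$ converge to those of $\gamma$, so $p_j=\gamma_j(b_j)\to\gamma(b)$ in $M'$. This contradicts (\ref{blow}).

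\emph{There is no decomposition.} The frame of a GRW decomposition is an eigenvector of the Ricci tensor. Since $\rho+P>0$, it would have to be $\pm U$. In a GRW space every leaf meets every integral curve. But the leaf through $p_j$ is contained in $\{\eta_j\}\times B_j$, so it misses the integral curves over $\R^3\setminus B_j$.
\end{proof}

\section{Uniqueness of GRW decompositions}

Two GRW decompositions are regarded as the same if their frames agree up to sign. In this section the fibre is an arbitrary connected Riemannian manifold. We begin with the spaces which have several decompositions.

\begin{example}\label{models}
\emph{(a) Let $M=\R^2_1\times F$ with $F$ Riemannian. The boosts of the Minkowski plane $\R^2_1$ are isometries of $M$ which move $\partial_t$.}

\emph{(b) Let $M=\R\times_{\cosh t}L$, where $L=(0,\pi)\times F$ has the metric $dr^2+\sin^2r\,g_F$. Put
\[
X_0=\sinh t,\qquad X_1=\cosh t\cos r,\qquad R=\cosh t\sin r .
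\]
Then $M$ is the product of the surface $\{-X_0^2+X_1^2+R^2=1,\ R>0\}$ and $F$, with the metric $-dX_0^2+dX_1^2+dR^2+R^2g_F$. The boosts of the $(X_0,X_1)$-plane are isometries which move $\partial_t$. If $F$ is the unit sphere, $M$ is de Sitter space minus the two timelike geodesics $R=0$. The boosts preserve each of these geodesics, so we may put back one or both of them.}
\end{example}

\begin{theorem}\label{unique}
Let $M=I\times_fL$ be a GRW space with $n\ge3$. Then $M$ has a second GRW decomposition if and only if $I=\R$ and one of the following holds, up to a translation of $t$, a rescaling of $g$, and the absorption of a constant factor of $f$ into $g_L$.
\begin{enumerate}
\item $f=1$ and $L$ is a Riemannian product $\R\times F$.
\item $f=\cosh t$ and $L$ is either $((0,\pi)\times F,\,dr^2+\sin^2r\,g_F)$, or the unit sphere $\mathbb S^{n-1}$, or the unit sphere minus a point.
\end{enumerate}
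In all cases, the frames of any two decompositions are related, up to sign, by an isometry of $M$.
\end{theorem}

\begin{proof}
Sufficiency is Example \ref{models}. Let $\tilde I\times_{\tilde f}\tilde L$ be a second decomposition, with time $\tilde t$ and frame $\tilde U\neq U$ in the time cone of $U$. Write $g(U,\tilde U)=-\cosh\theta$, so that $U(\tilde t)=\tilde U(t)=\cosh\theta\ge1$.

Following the integral curves of $U$ we get $\sup\tilde I-\tilde t\ge\sup I-t$, and by symmetry equality holds. (This is the intrinsic character of the cosmological time of \cite{AGH}.) If these quantities were finite, $\tilde t-t$ would be constant and $\tilde U=U$. The same argument applies to the infima, so $I=\tilde I=\R$.

By (\ref{ricci}), $\Ric(U,\cdot)=m\nu\,g(U,\cdot)$ with $\nu=\ddot f/f$, and similarly for $\tilde U$. Since $g(U,\tilde U)\ne0$, we have $\nu(t)=\tilde\nu(\tilde t)$. Hence $d\nu=0$ wherever $U\ne\tilde U$. Both frames are geodesic, so if they agree at a point they agree along its whole integral curve. Thus they differ along some whole integral curve of $U$, and $\nu$ is constant. As $f>0$ on $\R$, we have $\nu\ge0$.

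Suppose that $\nu=0$. Then $f$ and $\tilde f$ are constant, both frames are parallel, and $\theta>0$ is constant. Define $z$ by $\tilde t=t\cosh\theta-z\sinh\theta$. It is a function on $L$ with parallel unit gradient, and $\tilde U=\cosh\theta\,U+\sinh\theta\,\nabla z$. The field $\nabla z$ is complete because $\tilde U$ is. So $L=\R\times F$ with $F=z^{-1}(0)$, and a boost relates the two frames.

Suppose now that $\nu>0$, and rescale so that $\nu=1$. After normalization, each warping function is $\cosh$ or an exponential $e^{\pm t}$. The functions $u=\dot f(t)$ and $\tilde u=\dot{\tilde f}(\tilde t)$ satisfy
\begin{equation}\label{hess}
\Hess u=-u\,g,\qquad\Hess\tilde u=-\tilde u\,g .
\end{equation}
So $\tilde u=Ae^t+Be^{-t}$ along each integral curve of $U$. If $\tilde f=e^{\tilde t}$, then $\tilde u=e^{\tilde t}$ is positive and increasing on the whole curve, which forces $B=0$. Then $U(\tilde t)=1$ everywhere and $\tilde U=U$, a contradiction. Reversing time excludes $\tilde f=e^{-\tilde t}$, and by symmetry $f$ is not an exponential either. Hence $u=\sinh t$, $\tilde u=\sinh\tilde t$, and
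\[
\tilde u=c\sinh t+w\cosh t
\]
for functions $c>0$ and $w$ on $L$.

By (\ref{hess}), $g(\nabla u,\nabla\tilde u)+u\tilde u$ is constant, and it equals $-c$. So $c$ is constant. Restrict the identity $g(\nabla\tilde u,\nabla\tilde u)+\tilde u^2=-1$ and equation (\ref{hess}) to the totally geodesic slice $t=0$. This gives $w^2+|\nabla w|^2=c^2-1$ and $\Hess w=-w\,g_L$. If $c=1$ then $\tilde t=t$, which is excluded. So $c=\cosh\beta$ with $\beta>0$, and $w=z\sinh\beta$, where
\[
\Hess z=-z\,g_L,\qquad z^2+|\nabla z|^2=1 .
\]
This is the equation studied by Tashiro \cite{Tas} on complete manifolds. Here the completeness of $\tilde U$ will replace that of $L$.

The points where $z=\pm1$ are non-degenerate critical points, so they are isolated. Since $\dim L\ge2$, their complement $L_0$ is connected. On $L_0$ the function $r=\arccos z\in(0,\pi)$ satisfies
\begin{equation}\label{radial}
|\nabla r|=1,\qquad\Hess r=\cot r\,(g_L-dr^2).
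\end{equation}
Here $\nabla r$ is the gradient in $L$. On $\R\times L_0$ the time $\tilde t$ depends only on $(t,r)$, and
\[
\tilde U=A(t,r)\,\partial_t+B(t,r)\,\nabla r,\qquad B=\frac{\sinh\beta\,\sin r}{\cosh t\,\cosh\tilde t}>0,
\]
with $A$ and $B$ smooth on $\R\times(0,\pi)$.

We claim that $r$ takes all values in $(0,\pi)$ on each maximal integral curve of $\nabla r$. Suppose that its supremum on such a curve is $r_1<\pi$. The solution of the planar system $(t',r')=(A,B)$ starting at $(0,r_1)$ enters the region $r>r_1$. By continuity, so does the solution starting at $(0,r(x))$, for a point $x$ of the curve with $r(x)$ close to $r_1$. The integral curve of $\tilde U$ through $(0,x)$ is complete, and its coordinates $(t,r)$ follow this solution. Its projection to $L$ therefore continues the integral curve of $\nabla r$ beyond $r_1$, a contradiction. The infimum is treated in the same way.

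By the claim and (\ref{radial}), $L_0=(0,\pi)\times F$ with the metric $dr^2+\sin^2r\,g_F$, and $F$ is connected. If $L=L_0$, we have the first possibility in case 2. Otherwise let $x_0$ be a point with, say, $z(x_0)=1$. Along unit speed geodesics from $x_0$ we have $z''=-z$, so near $x_0$ the function $r$ is the distance to $x_0$. The small geodesic spheres around $x_0$ are compact hypersurfaces contained in the connected level sets of $r$, so they coincide with them. It follows that $x_0$ is the only point with $z=1$. Letting $r\to0$ shows that $F$ is the unit sphere. The same holds for $z=-1$. So $L$ is the unit sphere with at most one point removed.

In each of these cases, in the notation of Example \ref{models},
\[
\sinh\tilde t=X_0\cosh\beta+X_1\sinh\beta .
\]
So $\tilde t$ is the composition of $t$ with a boost, and this isometry relates the two frames.
\end{proof}

In particular, the decomposition is unique whenever $I\ne\R$. Moreover, the interval, the warping function and the fibre are always invariants of the metric, in the following sense.

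\begin{corollary}
Two GRW spaces $I\times_fL$ and $\tilde I\times_{\tilde f}\tilde L$ of dimension $n\geq3$ are isometric if and only if there are a map $t\mapsto\pm t+t_0$ from $I$ onto $\tilde I$ and a constant $\lambda>0$ such that $f(t)=\lambda\tilde f(\pm t+t_0)$ and $(\tilde L,g_{\tilde L})$ is isometric to $(L,\lambda^2g_L)$.
\end{corollary}

\begin{proof}
By Theorem \ref{unique} we may assume that the isometry takes $\partial_t$ to $\pm\partial_{\tilde t}$. It then has the form $(t,x)\mapsto(\pm t+t_0,\varphi(x))$, with $f(t)^2g_L=\tilde f(\pm t+t_0)^2\varphi^*g_{\tilde L}$. This gives the stated conditions. The converse is immediate.
\end{proof}

\end{document}
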